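\documentclass[11pt,twoside]{article}
\usepackage{amssymb,amsmath,amsthm,hyperref}
\usepackage[margin=1in]{geometry}
\allowdisplaybreaks
\def\R{\mathbb R}
\def\T{\mathbb T}
\def\cB{\mathcal B}
\def\cC{\mathcal C}
\def\cG{\mathcal G}
\def\cL{\mathcal L}
\def\cN{\mathcal N}
\def\cR{\mathcal R}
\def\cW{\mathcal W}
\def\p{\partial}
\def\ve{\varepsilon}
\def\ls{\lesssim}
\def\ua{u_{\rm ap}}
\newcommand{\w}[1]{\langle {#1} \rangle}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\title{Global existence, scattering and blowup of small data smooth solutions to nonlinear wave systems on $\mathbb{R}^2\times\mathbb{T}^d$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
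Hou, Tao and Yin proved global existence and scattering of small solutions on $\R^2\times\T$ for two classes of quadratic null forms, and left open whether the 2-D null conditions suffice in general. We prove global existence and scattering on $\R^2\times\T^d$, for every flat torus, whenever the quadratic terms satisfy the null condition in all directions and the cubic terms satisfy it in the non-periodic directions. For nonlinearities depending only on derivatives, both conditions are also necessary for the resulting estimates. Finally, the 2-D null conditions do not imply global existence: the equation $\Box u=\p_yu\,\p_y^2u$ on $\R^2\times\T$ has solutions with arbitrarily small smooth compactly supported data that blow up in finite time.

\vskip 0.2 true cm
\noindent\textbf{Keywords.} Null condition, product space, normal form, ghost weight, scattering, blowup
\end{abstract}

\section{Introduction}

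Let $\T^d=\R^d/\Lambda$, $d\ge1$, be a flat torus. We consider the Cauchy problem
\begin{equation}\label{eq}
\left\{
\begin{aligned}
&\Box u=F(u,Du),\qquad (t,x,y)\in[0,\infty)\times\R^2\times\T^d,\\
&(u,\p_tu)(0,x,y)=(u_{(0)},u_{(1)})(x,y),
\end{aligned}\right.
\end{equation}
where $u=(u^1,\dots,u^m)$, $\Box=\p_t^2-\Delta_x-\Delta_y$, $\p=(\p_0,\dots,\p_{d+2})=(\p_t,\nabla_x,\nabla_y)$ and $Du=(\p u,\p^2u)$. The function $F$ is smooth near the origin and
\begin{equation}\label{taylor}
F(u,Du)=F_2(u;Du)+F_3(u;Du)+O(|Du|^4),
\end{equation}
with $F_n$ a homogeneous polynomial of degree $n$ in $Du$. We impose the symmetric conditions
\begin{equation}\label{sym}
h^{\alpha\beta}_{ij}=h^{\beta\alpha}_{ij}=h^{\alpha\beta}_{ji},\qquad h^{\alpha\beta}_{ij}:=\p F^i/\p(\p^2_{\alpha\beta}u^j).
\end{equation}
A covector $\omega\in\R^{d+3}$ is \emph{null} if $\omega_0^2=\sum_{\alpha\ge1}\omega_\alpha^2$, and \emph{horizontal} if its last $d$ components vanish. Our null conditions are that, for all small $u$ and all $X,Y\in\R^m$,
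\begin{align}
F_2(u;\omega X,\omega\otimes\omega\,Y)&=0\quad\text{for all null }\omega,\label{N2}\\
F_3(u;\omega X,\omega\otimes\omega\,Y)&=0\quad\text{for all horizontal null }\omega.\label{N3}
\end{align}
Condition \eqref{N2} is the null condition of Klainerman \cite{Kl86} and Christodoulou \cite{Ch}. When such an identity is required only for horizontal null $\omega$, it is the \emph{partial} (or 2-D) null condition of \cite{HTY0}. As in \cite{HTY2}, the size of the data is
\begin{equation}\label{data}
\ve:=\sum_{|a|\le2N+1}\|\w{x}^{4+|a|}\nabla_{x,y}^au_{(0)}\|_{L^2}+\sum_{|a|\le2N}\|\w{x}^{4+|a|}\nabla_{x,y}^au_{(1)}\|_{L^2}.
\end{equation}
Write $r=|x|$ and $\tau_\pm=\w{t\pm r}$. The vector fields $Z$ and the projection $P_{\neq0}$ onto functions with zero mean in $y$ are defined at the end of this section.

\begin{theorem}\label{thm1}
Let $0<\kappa<1/2$. Let $N\ge21$ if $d=1$ and $N\ge d+26$ if $d\ge2$. Assume \eqref{taylor}--\eqref{N3}. There are $\ve_0,C>0$ such that for $\ve\le\ve_0$, problem \eqref{eq} has a unique global solution $u\in\bigcap_{j=0}^{2N+1}C^j([0,\infty),H^{2N+1-j}(\R^2\times\T^d))$, and for $|a|\le N$,
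\begin{equation}\label{decay}
\begin{split}
&|Z^au|\le C\ve\tau_+^{-1/2}\tau_-^{-\kappa},\qquad |P_{\neq0}Z^au|\le C\ve\tau_+^{-1},\\
&|\p Z^au|\le C\ve\big(\w{r}^{-1/2}\tau_-^{-1-\kappa}+\tau_+^{-1}\big).
\end{split}
\end{equation}
Moreover, there is a solution of $\Box u^\infty=0$ with $\p u^\infty(0)\in H^{N+1}$ such that
\begin{equation}\label{scat}
\|\p(u-u^\infty)(t)\|_{H^{N+1}(\R^2\times\T^d)}\le C\ve^2(1+t)^{-1/2},\qquad t\ge0.
\end{equation}
\end{theorem}

\begin{theorem}\label{thm2}
Let $F=F(Du)$ satisfy \eqref{taylor} and \eqref{sym}. The conclusion of Theorem \ref{thm1} holds if and only if \eqref{N2} and \eqref{N3} hold.
\end{theorem}

\begin{theorem}\label{thm3}
Let $\T=\R/2\pi\mathbb Z$ and $N\in\mathbb N$. There is $C_N>0$ such that for every sufficiently small $\lambda>0$ there are data in $C_c^\infty(\R^2\times\T)$, with $\ve\le C_N\lambda$, for which
\begin{equation}\label{model}
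\Box u=\p_yu\,\p_y^2u
\end{equation}
has no smooth solution on $[0,e^{1+1/\lambda}]\times\R^2\times\T$.
\end{theorem}

\begin{remark}
{\it Put $Q_0(f,g)=\p_0f\p_0g-\sum_{\alpha\ge1}\p_\alpha f\p_\alpha g$ and $Q_{\alpha\beta}(f,g)=\p_\alpha f\p_\beta g-\p_\beta f\p_\alpha g$. For $d=1$, Hou, Tao and Yin treated the forms $Q_0$ in \cite{HTY1} and the forms $Q_{\alpha\beta}$ with $\alpha,\beta\le2$ in \cite{HTY2}. Theorem \ref{thm1} contains \cite[Theorem 1.1]{HTY2}, with the same norm \eqref{data} and the same range of $N$, and raises the exponent $0.4$ there to any $\kappa<1/2$. It also covers the systems of \cite{HTY1}. The main new cases are the forms $Q_{\alpha\beta}$ with a periodic index and the tori of dimension $d\ge2$.}
\end{remark}

\begin{remark}
{\it Whether the partial null condition gives global existence for general quadratic equations on $\R^2\times\T$ is left open in \cite[Section 1]{HTY1}. Equation \eqref{model} satisfies that condition, so the answer is negative. Theorem \ref{thm2} also shows that in \cite[Remark 1.2]{HTY2} the form $Q_0$ must include the term $-\p_yf\p_yg$, as it does in \cite{HTY1}.}
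\end{remark}

\begin{remark}
{\it Failure of \eqref{N2} does not force blowup for systems, as $\Box u^1=0$, $\Box u^2=(\p_yu^1)^2$ shows. For this reason Theorem \ref{thm2} is stated in terms of the estimates. We do not prove that every scalar equation violating \eqref{N2} has small solutions which blow up.}
\end{remark}

Let us recall some related work. On $\R^2$, the role of the quadratic and cubic null conditions was established by Alinhac \cite{Al1,Al2}. Quadratic equations on $\R^3\times\T$ are studied in \cite{HS,HTY0}, and cubic ones on $\R^2\times\T$ in \cite{HTY0}. Expanding in $y$ turns \eqref{eq} into wave equations coupled with infinitely many Klein--Gordon equations on $\R^2$. For finite systems of this kind, see \cite{Dong,DMY,IS,Zh}. For finite Klein--Gordon systems with resonant masses, a null condition was found by Delort, Fang and Xue \cite{DFX} and characterized algebraically by Katayama, Ozawa and Sunagawa \cite{KOS}.

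We now comment on the proofs. From \cite{HTY1,HTY2} we take the general scheme for Theorem \ref{thm1}: Kubo's estimates for the zero mode, Georgiev's estimate for the other modes, and Alinhac's ghost weight. The main addition is Lemma \ref{lem:nf}. Modes $k,l\neq0$ produce the mode $k+l$, and their masses are resonant exactly when $k$ and $l$ are parallel. In that case \eqref{N2} supplies a cancellation. Otherwise $|k\wedge l|$ is bounded below, since $k\wedge l$ lies in a lattice. This gives a version of the algebraic normal form of \cite{Ko,KOS} which is uniform over all modes. Interactions of the zero mode with the other modes are handled by the extra decay of Klein--Gordon solutions near the light cone, which goes back to \cite{Kl93}.

For Theorem \ref{thm3}, the resonant modes obey Burgers' equation in the variable $\log t$, as in the asymptotic equations of \cite{Ho}. We correct the approximate solution by solving backward in time, in the spirit of \cite{Me}. The corrected solution is exactly Lorentz invariant near the expected singularity, so that the one-dimensional argument of Lax \cite{Lax} applies.

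Section 2 contains the basic lemmas, the normal form and the bootstrap assumptions. Sections 3 and 4 give the pointwise and energy estimates. The three theorems are proved in Sections 5, 6 and 7.

\vskip 0.2 true cm
\noindent\textbf{Notations:}
\begin{itemize}
\item $\w{x}=(1+|x|^2)^{1/2}$ and $\Box_{t,x}=\p_t^2-\Delta_x$. The indices $\mu,\nu$ range over $\{0,1,2\}$.
\item $L_i=x_i\p_t+t\p_i$, $\Omega=x_1\p_2-x_2\p_1$, $\Gamma=\{\p_0,\p_1,\p_2,L_1,L_2,\Omega\}$ and $Z=\Gamma\cup\{\nabla_y\}$.
\item $\bar\p_i=\p_i+\frac{x_i}r\p_t$ for $i=1,2$, and $\cG=(\bar\p_1,\bar\p_2,\nabla_y)$.
\item $f=\sum_{k\in\Lambda^*}\hat f_k(t,x)e^{ik\cdot y}$, $P_{=0}f=\hat f_0$ and $P_{\neq0}={\rm Id}-P_{=0}$.
\item $|f|_j(t,x)=\sum_{|a|\le j}\|Z^af(t,x,\cdot)\|_{L^2(\T^d)}$.
\item $d_0=\lfloor d/2\rfloor+1$ and $j'=\lfloor j/2\rfloor+d_0$. Also $\ell=2$ if $d=1$, and $\ell=4$ if $d\ge2$.
\end{itemize}

\section{Preliminaries and bootstrap assumptions}

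\subsection{Some basic lemmas}

The fields $Z$ commute with $\Box$ and $P_{=0}$. The embedding $H^{d_0}(\T^d)\subset L^\infty$, Poincar\'e's inequality and the weighted Sobolev inequality on $\R^2$ give
\begin{equation}\label{basic}
|fg|_j\ls|f|_j|g|_{j'}+|f|_{j'}|g|_j,\quad |P_{\neq0}f|_j\ls|\nabla_yP_{\neq0}f|_j,\quad \w{r}^{1/2}|f|_j\ls\big\||f|_{j+2}\big\|_{L^2_x}.
\end{equation}
If $f$ is smooth, $j\ge2d_0$ and $|J|_{j'}$ is small, the chain rule gives
\begin{equation}\label{comp}
|f(J)g|_j\ls(1+|J|_j)|g|_j.
\end{equation}

A \emph{form} is an expression $T(f_1,\dots,f_n)=\sum c_{\gamma_1\dots\gamma_n}\p^{\gamma_1}f_1\cdots\p^{\gamma_n}f_n$ with constant coefficients and fixed orders $|\gamma_i|=n_i\in\{1,2\}$. It is \emph{null} (\emph{partially null}) if $\sum c_{\gamma_1\dots\gamma_n}\omega^{\gamma_1}\cdots\omega^{\gamma_n}=0$ for all null (horizontal null) $\omega$. Collect the coefficient of each monomial in $X,Y$ in \eqref{N2} and \eqref{N3}. This shows that
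\begin{equation}\label{F2}
F_2(u;Du)=\sum_sf_s(u)T_s(u^{j_s},u^{k_s})
\end{equation}
is a finite sum, with $f_s$ smooth and $T_s$ null, and that $F_3$ is a similar sum of partially null trilinear forms.

\begin{lemma}\label{lem:null}
Let $T$ be partially null. Then $ZT(f_1,\dots,f_n)-\sum_iT(\dots,Zf_i,\dots)$ is a partially null form of the same orders, and
\begin{equation}\label{null}
|T(f_1,\dots,f_n)|\ls\sum_i|\cG\p^{n_i-1}f_i|\prod_{j\neq i}|\p^{n_j}f_j|.
\end{equation}
Also, $ZQ_{\mu\nu}(f,g)-Q_{\mu\nu}(Zf,g)-Q_{\mu\nu}(f,Zg)$ is a combination of the $Q_{\mu'\nu'}(f,g)$ with $\mu',\nu'\le2$, and
\begin{equation}\label{gain}
\tau_+|\bar\p f|\ls|\Gamma f|+\tau_-|\p f|,\quad \tau_+|Q_{\mu\nu}(f,g)|\ls|\Gamma f||\Gamma g|,\quad \tau_+|\Box_{t,x}f|\ls\tau_-|\Gamma^{\le2}f|.
\end{equation}
\end{lemma}
\begin{proof}
The flows of the fields $Z$ preserve the set of horizontal null covectors, which gives the first statement (cf.\ \cite[Lemma 6.6.5]{Ho}). With $\omega=(1,-x/r,0)$ we have
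\begin{equation}\label{frame}
\p^\gamma f=\omega^\gamma\p_t^{|\gamma|}f+O(|\cG\p^{|\gamma|-1}f|),
\end{equation}
and \eqref{null} follows. The statements on $Q_{\mu\nu}$ are classical, see \cite[Lemmas 2.2 and 2.4]{HTY2}. The other two bounds are trivial where $\tau_-\approx\tau_+$. Elsewhere they follow from $r\bar\p_i=L_i+(r-t)\p_i$ and
\[
\Box_{t,x}=\frac{t^2-r^2}{t^2}\p_t^2+\frac2t\p_t+\sum_{i=1}^2\Big(\frac{x_i}{t^2}\p_tL_i-\frac1t\p_iL_i-\frac{x_i}{t^2}\p_i\Big).\qedhere
\]
\end{proof}

The next lemma is a consequence of \cite[Lemmas 4.1 and 4.2]{Kubo}, which are also quoted in \cite[Section 3.2]{HTY2}. We have simplified the weight by using $\min\{\w r,\tau_-\}\approx\w r\tau_-/\tau_+$.

\begin{lemma}\label{lem:wave}
Let $\Box_{t,x}f=G$ on $[0,t]\times\R^2$, $0<\kappa<1/2$ and $\sigma>\kappa$. Set
\[
I_n=\|\w{x}^{7/2}\Gamma^{\le n+1}f(0)\|_{L^\infty}+\sup_{s\le t,\ |z|\le t+r}\w{z}^{3/2}\w{s-|z|}\w{s+|z|}^\sigma|\Gamma^{\le n}G(s,z)|.
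\]
Then $\tau_+^{1/2}\tau_-^\kappa|f(t,x)|\ls I_0$ and $\w r^{1/2}\tau_-^{1+\kappa}|\p f(t,x)|\ls I_1$.
\end{lemma}

\begin{lemma}\label{lem:KG}
If $\Box f=G$ and $P_{=0}f=0$, then
\[
\tau_+|f|_j\ls\big\|\w x^2|f(0)|_{j+7}\big\|_{L^2_x}+\sup_{s\le t}\w s^{1/8}\big\|\tau_+|G(s)|_{j+3+d_0}\big\|_{L^2_x}.
\]
\end{lemma}
\begin{proof}
We may take $j=0$. We may also assume $t+r\ge1$, since otherwise the energy and Sobolev inequalities suffice. Georgiev's estimate \cite{Ge} (see also \cite[Section 2]{Dong}) states that a solution of $(\Box_{t,x}+1)g=\tilde G$ satisfies
\[
\tau_+|g|\ls\|\w x^2\Gamma^{\le5}g(0)\|_{L^2_x}+\sup_{s\le t}\w s^{1/8}\|\tau_+\Gamma^{\le4}\tilde G(s)\|_{L^2_x}.
\]
Apply it to $g(t,x)=\hat f_k(t/|k|,x/|k|)$. Since $|k|\gtrsim1$ and $t+r\ge1$, we get
\[
\tau_+|\hat f_k|\ls|k|^2\|\w x^2\Gamma^{\le5}\hat f_k(0)\|_{L^2_x}+|k|^{-7/8}\sup_{s\le t}\w s^{1/8}\|\tau_+\Gamma^{\le4}\hat G_k(s)\|_{L^2_x}.
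\]
Using $d_0-1$ further $y$-derivatives of $G$ turns $|k|^{-7/8}$ into $|k|^{1/8-d_0}$. This is square summable over $\Lambda^*\setminus\{0\}$.
\end{proof}

\subsection{A normal form for the non-zero modes}

An operator $B$ is \emph{admissible} if it is a finite sum of operators
\[
(f,g)\mapsto\sum_{k,l\neq0}\mathfrak a(k,l)\,\widehat{(\p^\gamma f)}_k\,\widehat{(\p^{\gamma'}g)}_l\,e^{i(k+l)\cdot y},\qquad \mathfrak a\ \text{bounded},\quad|\gamma|,|\gamma'|\le\ell.
\]
An operator $S$ is \emph{strong} if it has the same form, with the product of the two Fourier coefficients replaced by $Q_{\mu\nu}$ of them. Leibniz' rule, Lemma \ref{lem:null}, Young's inequality and $\sum_k|\hat g_k|\ls\|g\|_{H^{d_0}}$ give
\begin{equation}\label{BS}
\begin{split}
|B(f,g)|_j&\ls|f|_{j+\ell}|g|_{j'+\ell}+|f|_{j'+\ell}|g|_{j+\ell},\\
\tau_+|S(f,g)|_j&\ls|f|_{j+\ell+1}|g|_{j'+\ell+1}+|f|_{j'+\ell+1}|g|_{j+\ell+1}.
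\end{split}
\end{equation}

\begin{lemma}\label{lem:nf}
Let $T$ be a bilinear null form. There are admissible $B,B',B''$ and a strong $S$ such that, whenever $P_{=0}f=P_{=0}g=0$,
\begin{equation}\label{nf}
T(f,g)=\Box B(f,g)+B'(\Box f,g)+B''(f,\Box g)+S(f,g).
\end{equation}
\end{lemma}
\begin{proof}
Let $\xi$ and $\eta$ stand for $-i\p$ acting on $f$ and $g$. On a pair of modes, their last $d$ components are $k$ and $l$. We write $Q_0(\xi,\eta)$ for the Lorentz product and $Q_{\alpha\beta}(\xi,\eta)=\xi_\alpha\eta_\beta-\xi_\beta\eta_\alpha$. Up to a constant factor, the symbol of $T$ is a real polynomial $\mathfrak t(\xi,\eta)$ of bidegree $(n_1,n_2)$.

Since $\mathfrak t(\xi,\xi)$ vanishes on the light cone, it is divisible by $Q_0(\xi,\xi)$. Hence $\mathfrak t-aQ_0(\xi,\eta)$ vanishes for $\xi=\eta$, for some $a$ of bidegree $(n_1-1,n_2-1)$. Two monomials of the same bidegree which agree for $\xi=\eta$ are connected by exchanges $\xi_\alpha\eta_\beta\leftrightarrow\xi_\beta\eta_\alpha$. Therefore
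\begin{equation}\label{ideal}
\mathfrak t=aQ_0(\xi,\eta)+\sum_{\alpha,\beta}a^{\alpha\beta}Q_{\alpha\beta}(\xi,\eta),
\end{equation}
where the coefficients have degree at most one in each of $\xi,\eta$. We claim that for $k,l\neq0$,
\begin{equation}\label{claim}
\mathfrak t=a_0Q_0(\xi,\eta)+a_1Q_0(\xi,\xi)+a_2Q_0(\eta,\eta)+\sum_{\mu,\nu\le2}a_3^{\mu\nu}Q_{\mu\nu}(\xi,\eta),
\end{equation}
where $a_0,a_1,a_2,a_3^{\mu\nu}$ are symbols of admissible operators. Raise and sum the indices $\mu,\nu$ with ${\rm diag}(1,-1,-1)$. Direct expansion gives
\begin{align}
e_\mu:=|k|^2\eta_\mu-(k\cdot l)\xi_\mu&=\xi^\nu Q_{\nu\mu}(\xi,\eta)-\eta_\mu Q_0(\xi,\xi)+\xi_\mu Q_0(\xi,\eta),\label{id1}\\
|k\wedge l|^2=|k|^2|l|^2-(k\cdot l)^2&=\eta^\mu e_\mu-|k|^2Q_0(\eta,\eta)+(k\cdot l)Q_0(\xi,\eta).\label{id2}
\end{align}

Suppose first that $k\wedge l=0$, which is always the case if $d=1$. Then $Q_{\alpha\beta}(\xi,\eta)=0$ for $\alpha,\beta\ge3$, and $Q_{\mu,j+2}(\xi,\eta)=-k_j|k|^{-2}e_\mu$. So \eqref{ideal} and \eqref{id1} give \eqref{claim}, with degrees at most two in each variable.

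Suppose next that $k\wedge l\neq0$. Then $|k\wedge l|\gtrsim1$, because $k\wedge l$ belongs to the lattice $\bigwedge^2\Lambda^*$. Insert \eqref{id1} in \eqref{id2} and multiply by $\mathfrak t/|k\wedge l|^2$. This gives \eqref{claim}, with degrees at most four in each variable.

Finally, $2Q_0(\xi,\eta)=Q_0(\xi+\eta,\xi+\eta)-Q_0(\xi,\xi)-Q_0(\eta,\eta)$ turns \eqref{claim} into \eqref{nf}.
\end{proof}

Taking real parts, we may assume that these operators are real.

\subsection{Bootstrap assumptions}

In Sections 2--5 we assume \eqref{taylor}--\eqref{N3} and, without loss of generality, $\kappa\ge1/4$. Put $w=P_{=0}u$, $v=P_{\neq0}u$ and
\begin{gather*}
b_j=|\p w|_j,\qquad c_j=|\p v|_j,\qquad p_j=b_j+c_j,\qquad g_j=\sum_{|a|\le j}\|\cG Z^au\|_{L^2_y},\\
\cW_j=\tau_+^{1/2}|w|_{j+1}+\w r^{1/2}\tau_-b_j,\qquad A_j=1+|u|_j+p_j,\qquad E(t)=\|p_{2N}(t)\|_{L^2_x}.
\end{gather*}
Note that $|v|_j\ls c_j\ls|v|_{j+1}$. Define
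\[
M=N+d_0+\ell/2-1,\qquad K=2N-\ell-d_0-8.
\]
The hypothesis on $N$ gives $N\ge5\ell/2+2d_0+14$, that is,
\begin{equation}\label{count}
K-\ell-5\ge M+2.
\end{equation}
Computing time derivatives at $t=0$ from the equation, we obtain from \eqref{data}
\begin{equation}\label{data2}
\big\|\w x^3|u(0)|_{2N+1}\big\|_{L^2_x}\ls\ve.
\end{equation}

Fix $\delta>0$, small in terms of $1/2-\kappa$. With $\ve\le\ve_1\ll1$, we assume on a time interval starting at $0$ that
\begin{equation}\label{BA}
E(t)\le\ve_1\w t^\delta,\qquad \cW_{M+2}\le\ve_1\tau_-^{-1/4},\qquad c_{M+2}\le\ve_1\tau_+^{-1}.
\end{equation}
Implicit constants do not depend on $\ve$, $\ve_1$ or the interval. In factors $\w t^{C\delta}$, the constant $C$ is absolute. We use the weights
\[
\Phi=\w r^{-1/2}\tau_-^{-5/4},\qquad\Psi=\tau_+^{-1}(\tau_-/\tau_++\Phi).
\]
Since $\tau_+\ls\w r\tau_-$, they satisfy
\begin{equation}\label{weights}
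\Phi\ls\tau_+^{-1/2}\tau_-^{-3/4},\qquad\tau_-\Phi\ls\tau_+^{-1/4},\qquad\Psi\ls\tau_+^{-1},\qquad(\Phi+\Psi)\Psi\ls\tau_+^{-2}.
\end{equation}

\begin{corollary}
Under \eqref{BA}, one has
\begin{gather}
b_{M+2}\le\ve_1\Phi,\qquad c_M\ls\ve_1\Psi,\qquad g_{M+2}\ls\ve_1\tau_+^{-1},\qquad g_Mp_M\ls\ve_1^2\tau_+^{-2},\label{low}\\
\w r^{1/2}p_{2N-2}\ls\ve_1\w t^\delta,\qquad|w|_{2N-1}\ls\ve_1\w t^{2\delta},\qquad A_{2N-2}\ls\w t^{2\delta},\label{high}\\
|P_{\neq0}F|_j\ls\ve_1A_{j+1}(\Phi c_{j+1}+\Psi p_{j+1})\qquad(N\le j\le2N-3),\label{Fv}\\
c_j\ls A_{j+2}\Psi(\tau_+c_{j+2}+p_{j+2})\qquad(N\le j\le2N-4).\label{cone}
\end{gather}
\end{corollary}
\begin{proof}
We have $P_{\neq0}F=P_{\neq0}[F(u,Du)-F(w,Dw)]$. Each term of this difference is a smooth function times a component of $(Dw,Dv)$ times a component of $(v,Dv)$. Hence, for $2d_0\le j\le2N-3$,
\begin{equation}\label{Fv0}
|P_{\neq0}F|_j\ls A_{j+1}(p_{j'+1}c_{j+1}+c_{j'+1}p_{j+1}).
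\end{equation}
Apply $\|f\|_{L^2_y}\ls\|\Delta_yf\|_{L^2_y}\le\|\Box_{t,x}f\|_{L^2_y}+\|\Box f\|_{L^2_y}$ to $f=\p Z^av$ and use \eqref{gain}. This gives
\begin{equation}\label{cone0}
c_j\ls\frac{\tau_-}{\tau_+}c_{j+2}+|P_{\neq0}F|_{j+1}.
\end{equation}
For $j=M$, these two bounds and \eqref{BA} give $c_M\ls\ve_1\Psi$. By \eqref{gain}, $g_j\ls\ve_1\tau_+^{-1}\tau_-\Phi+c_j$ for $j\le M+2$. As $\tau_-\Phi^2\ls\tau_+^{-1}$, the rest of \eqref{low} follows. Since $j'+1\le M$ for $j\le2N-3$, \eqref{Fv0} and \eqref{cone0} now give \eqref{Fv} and \eqref{cone}.

The first bound in \eqref{high} follows from \eqref{basic}. Let $f=Z^aw$ with $|a|\le2N-1$. Integration in time gives $\|f\|_{L^2}\ls\ve_1\w t^{1+\delta}$. Splitting frequencies at $(2+t)^{-1}$ and at $1$, we find
\[
\|f\|_{L^\infty}\ls\w t^{-1}\|f\|_{L^2}+\log^{1/2}(2+t)\|\nabla f\|_{H^1}\ls\ve_1\w t^{2\delta}.
\]
This proves the other two bounds in \eqref{high}.
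\end{proof}

\section{Pointwise estimates}

Throughout this section \eqref{BA} is assumed.

\subsection{The good unknown}

Let $B_s,B_s',B_s'',S_s$ be given by Lemma \ref{lem:nf} for the forms $T_s$ in \eqref{F2}. Omitting component indices, set
\[
\cB=\sum_sf_s(w)B_s(v,v),\qquad\tilde u=u-\cB,\qquad\cN=\Box\tilde u.
\]

\begin{lemma}\label{lem:N}
Let $N\le j\le2N-\ell-3$ and $H=j+\ell+1$. Then
\begin{align}
|\cB|_j&\ls\ve_1A_H\tau_+^{-1}|v|_{j+\ell},\label{Bbd}\\
|P_{=0}\cN|_j&\ls\ve_1A_H^2\big(\tau_+^{-1}\w r^{-1/2}\Phi\cW_{j+1}+\Phi^2c_H+\tau_+^{-2}p_H\big),\label{N0}\\
|P_{\neq0}\cN|_j&\ls\ve_1A_H^2\big(\Phi c_{j+1}+\Psi b_{j+1}+\Phi^2c_H+\tau_+^{-2}p_H\big).\label{N1}
\end{align}
\end{lemma}
\begin{proof}
We have $j'+\ell+1\le M$, so \eqref{low} applies to every lower order factor below. Smooth coefficients are removed by \eqref{comp}. In particular, \eqref{Bbd} follows from \eqref{BS}.

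By Taylor's formula,
\[
F(u,Du)=F(w,Dw)+\cL+F_2(w;Dv)+\cC.
\]
Here $\cL=F_2(w;Du)-F_2(w;Dw)-F_2(w;Dv)$. Each term of $\cC$ is a smooth function times one component of $(v,Dv)$ times two components of $(Dw,Dv)$. By Lemma \ref{lem:nf}, $\cN=F(w,Dw)+\cL+\cR$, where
\[
\cR=\cC+\sum_sf_s(w)\big\{S_s(v,v)+B_s'(P_{\neq0}F,v)+B_s''(v,P_{\neq0}F)\big\}-\sum_s[\Box,f_s(w)]B_s(v,v).
\]

The term $F(w,Dw)$ is independent of $y$. By \eqref{gain}, $|\bar\p Z^aw|\ls\tau_+^{-1}\w r^{-1/2}\cW_{|a|}$. Use \eqref{null} for the quadratic and cubic parts, and $\Phi^2\ls\tau_+^{-1}$ for the quartic remainder. We get
\[
|F(w,Dw)|_j\ls\ve_1A_H\tau_+^{-1}\w r^{-1/2}\Phi\cW_{j+1}.
\]
The term $\cL$ is linear in $Dv$, with coefficients independent of $y$. Hence $P_{=0}\cL=0$ and $|\cL|_j\ls\ve_1A_H(\Phi c_{j+1}+\Psi b_{j+1})$.

It remains to bound $\cR$. Directly,
\[
|\cC|_j\ls\ve_1^2A_H\big((\Phi+\Psi)^2c_H+(\Phi+\Psi)\Psi p_H\big).
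\]
By \eqref{BS}, the terms with $S_s$ contribute at most $C\ve_1A_H\tau_+^{-2}c_H$. By \eqref{BS}, \eqref{Fv} and \eqref{Fv0}, the terms with $B_s'$ and $B_s''$ contribute at most $C\ve_1^2A_H^2(\Phi+\Psi)\Psi p_H$. The same bound holds for the commutators, each term of which is a smooth function times $Dw\cdot\p^{\le1}B_s(v,v)$. By \eqref{weights}, $|\cR|_j\ls\ve_1A_H^2(\Phi^2c_H+\tau_+^{-2}p_H)$.
\end{proof}

\subsection{Higher order estimates of the zero modes}

For $j$ and $H$ as in Lemma \ref{lem:N}, define
\[
\Theta_j=\ve_1\w t^{4\delta}\Big(\tau_+^{-1/2}\tau_-^{-1/4}\cW_{j+1}+\w r^{1/2}\big(\tau_+^{-1}\tau_-b_H+c_H\big)\Big).
\]

\begin{lemma}\label{lem:step}
Suppose that $\Theta_j\le\Xi\tau_+^{-\sigma}$ for constants $\Xi$ and $\sigma$. If $0<\kappa'<\min\{\sigma,1/2\}$, then $\cW_{j-1}\ls(\ve+\Xi)\tau_-^{-\kappa'}$. If $\sigma\le0$, then $\cW_{j-1}\ls(\ve+\Xi)\tau_+^{\delta-\sigma}$. In particular,
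\begin{equation}\label{pass1}
\cW_{2N-\ell-4}\ls\ve_1\tau_+^{1/3}.
\end{equation}
\end{lemma}
\begin{proof}
By \eqref{N0}, \eqref{Bbd} and \eqref{high},
\[
\w r^{3/2}\tau_-|P_{=0}\cN|_j+(\tau_+^{1/2}+\w r^{1/2}\tau_-)|\cB|_j\ls\Theta_j.
\]
Write $w=P_{=0}\tilde u+P_{=0}\cB$ and apply Lemma \ref{lem:wave} to $Z^aP_{=0}\tilde u$. We use its first estimate for $|a|\le j$ and its second for $|a|\le j-1$. The data are controlled by \eqref{data2}, \eqref{basic} and \eqref{BS}. When $\sigma\le0$, use the exponents $\delta/2$ and $\delta$ in Lemma \ref{lem:wave}, and note that $\w{s+|z|}\ls\tau_+$ in the supremum there. This proves the first two assertions.

For $j=2N-\ell-3$, \eqref{high} gives $\cW_{j+1}\ls\ve_1\w t^{2\delta}(\tau_+^{1/2}+\tau_-)$ and $\w r^{1/2}p_H\ls\ve_1\w t^\delta$. Thus $\Theta_j\ls\ve_1^2\tau_+^{1/4+6\delta}$, and \eqref{pass1} follows.
\end{proof}

\subsection{Estimates of the non-zero modes}

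\begin{lemma}\label{lem:v}
One has $|v|_K\ls\ve_1\w t^{C\delta}\tau_+^{-1}$ and $|v|_{K-\ell}\ls(\ve+\ve_1^2)\tau_+^{-1}$.
\end{lemma}
\begin{proof}
Take $j=2N-\ell-5$, so that $H=2N-4$. We multiply each term of \eqref{N1} by $\tau_+$. By \eqref{cone} and \eqref{weights},
\[
\tau_+\Phi^2c_H\ls\w t^{2\delta}\Phi\,p_{2N}\ls\w t^{2\delta-1/2}p_{2N}.
\]
Since $j+3\le H$, a second use of \eqref{cone} gives
\[
\tau_+\Phi c_{j+1}\ls\w t^{2\delta}\big(\tau_-\Phi c_H+\tau_+\Phi^2c_H+\tau_+^{-1}p_H\big)\ls\w t^{4\delta-1/4}p_{2N}.
\]
By \eqref{pass1},
\[
\|\tau_+\Psi b_{j+1}\|_{L^2_x}\ls\ve_1\big\|\tau_+^{-2/3}\w r^{-1/2}+\tau_+^{1/3}\w r^{-1}\tau_-^{-9/4}\big\|_{L^2_x}\ls\ve_1\w t^{-1/6}.
\]
Hence $\|\tau_+|P_{\neq0}\cN|_j\|_{L^2_x}\ls\ve_1^2\w t^{C\delta-1/6}$. As $j=K+3+d_0$, Lemma \ref{lem:KG} yields
\[
|P_{\neq0}\tilde u|_K\ls(\ve+\ve_1^2)\tau_+^{-1}.
\]
Now $v=P_{\neq0}\tilde u+P_{\neq0}\cB$. By \eqref{Bbd} and \eqref{high}, $|\cB|_K\ls\ve_1^2\w t^{C\delta}\tau_+^{-1}$, which gives the first bound. Inserting that bound in \eqref{Bbd} gives $|\cB|_{K-\ell}\ls\ve_1^2\w t^{C\delta}\tau_+^{-2}$, and the second bound follows.
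\end{proof}

\subsection{Lower order estimates of the zero modes}

\begin{lemma}\label{lem:w}
One has $\cW_{M+2}\ls(\ve+\ve_1^2)\tau_-^{-\kappa}$.
\end{lemma}
\begin{proof}
Let $j\le K-\ell-2$, so that $H\le K-1$. By \eqref{pass1} and Lemma \ref{lem:v},
\[
\Theta_j\ls\ve_1\tau_+^{C\delta-1/2}(\cW_{j+1}+\ve_1).
\]
For $j=K-\ell-2$, \eqref{pass1} allows us to apply Lemma \ref{lem:step} with $\sigma=1/6-C\delta$. This gives $\cW_{K-\ell-3}\ls\ve_1$. For $j=K-\ell-4$ we may therefore take $\sigma=1/2-C\delta>\kappa$ and $\Xi=C\ve_1^2$. We obtain $\cW_{K-\ell-5}\ls(\ve+\ve_1^2)\tau_-^{-\kappa}$, and conclude by \eqref{count}.
\end{proof}

\section{Energy estimates}

\begin{lemma}\label{lem:E}
Under \eqref{BA}, $E^2(t)\ls\ve^2+\ve_1\int_0^t\w s^{-1}E^2(s)\,ds$.
\end{lemma}
\begin{proof}
Let $|a|\le2N$ and $U=Z^au$. Write $\Box U=h^{\alpha\beta}\p^2_{\alpha\beta}U+G_a$, with summation over $\alpha,\beta$. We claim that
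\begin{equation}\label{Ga}
\|G_a\|_{L^2_y}\ls\ve_1(\tau_+^{-1}p_{2N}+\Phi g_{2N}).
\end{equation}
Expand $Z^aF$ by Leibniz' rule and Lemma \ref{lem:null}. The terms with second derivatives of $Z^{a'}u$, $|a'|=2N$, are those of $h^{\alpha\beta}\p^2_{\alpha\beta}U$. In every other term at most one factor carries more than $N$ fields. We call it the high factor, choosing any differentiated factor if there is none. The remaining factors are estimated in $L^\infty_y$ by \eqref{BA} and \eqref{low}, as $N+d_0\le M$. There are three cases.

If the high factor is an argument of a quadratic form, \eqref{null} bounds the term by $p_{M+2}g_{2N}+g_{M+2}p_{2N}$. If it is a differentiated factor in a term coming from $F-F_2$, the bound is $p_{M+2}^2p_{2N}\ls\ve_1^2\tau_+^{-1}p_{2N}$. Otherwise it is an undifferentiated $Z^{a'}u$, $|a'|>N$, coming from a coefficient, and $\|Z^{a'}u\|_{L^2_y}\ls\tau_+p_{2N}$. The other factors then carry at most $N-1$ fields, and they contain a partially null form or four differentiated factors. Their product is $O(g_Mp_M+p_M^4)=O(\ve_1^2\tau_+^{-2})$. This proves \eqref{Ga}.

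Let $q=\int_{-\infty}^{r-t}\w s^{-3/2}ds$ be the ghost weight of \cite{Al1}. Multiply the equation by $e^q\p_tU$ and use \eqref{sym}. We obtain
\[
\frac d{dt}\mathcal E+\frac12\int e^q\tau_-^{-3/2}|\cG U|^2\,dxdy=\int(e^qG_a\cdot\p_tU+I)\,dxdy,
\]
where $\mathcal E\approx\|\p U\|_{L^2}^2$ and
\[
I=-\p_\alpha(e^qh^{\alpha\beta})\p_\beta U\cdot\p_tU+\tfrac12\p_t(e^qh^{\alpha\beta})\p_\alpha U\cdot\p_\beta U.
\]
Write $h=h_1(u;Du)+O(|Du|^2)$ with $h_1$ linear in $Du$, and let $\omega=(1,-x/r,0)$. By \eqref{frame}, \eqref{low} and $\p_\gamma q=-\tau_-^{-3/2}\omega_\gamma$,
\[
\p_\gamma(e^qh^{\alpha\beta})=\omega_\gamma\tilde h^{\alpha\beta}+O(\ve_1\tau_+^{-1}),
\]
where
\[
\tilde h=e^qh_1(u;\omega\p_t^2u,\omega\otimes\omega\,\p_t^3u)-e^q\tau_-^{-3/2}h_1(u;\omega\p_tu,\omega\otimes\omega\,\p_t^2u).
\]
We have $|\tilde h|\ls\ve_1(\Phi+\tau_+^{-1})$. Differentiating \eqref{N2} in $Y$ shows that $\tilde h^{\alpha\beta}\omega_\alpha\omega_\beta=0$. Applying \eqref{frame} to $U$, we get
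\[
|I|\ls\ve_1\big(\tau_+^{-1}|\p U|^2+\Phi|\cG U||\p U|\big).
\]
By \eqref{weights}, $\Phi g_{2N}p_{2N}\ls\tau_-^{-3/2}g_{2N}^2+\tau_+^{-1}p_{2N}^2$. After summing over $a$, the terms with $g_{2N}^2$ are absorbed on the left. Integration in time completes the proof.
\end{proof}

\section{Proof of Theorem \ref{thm1}}

Differentiating \eqref{eq} once gives a symmetric quasilinear system. By the standard local theory (see \cite[Section 6.4]{Ho}), there is a unique local solution, it keeps the weighted regularity of the data, and it can be continued as long as \eqref{BA} holds. Lemmas \ref{lem:v}, \ref{lem:w} and \ref{lem:E}, with \eqref{count} and Gronwall's inequality, give
\[
E(t)\le C_1\ve\w t^{C_1\ve_1},\qquad\tau_-^\kappa\cW_{M+2}+\tau_+c_{M+6}\le C_1(\ve+\ve_1^2).
\]
Take $\ve_1=4C_1\ve$, with $C_1$ so large that \eqref{BA} holds strictly at $t=0$. For small $\ve$, these bounds improve \eqref{BA} by a factor $1/2$. Thus $u$ is global, and \eqref{decay} follows by Sobolev embedding in $y$.

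To prove \eqref{scat}, take $j=N+1\le M$ in Lemma \ref{lem:N}, so that $H\le M+5$. By \eqref{pass1} and Lemma \ref{lem:v}, $A_H\ls1$, $p_H\ls\ve$ and $c_H\ls\ve\tau_+^{-1}$. Then \eqref{cone} gives $c_{j+1}\ls\ve\Psi$. Consequently,
\[
|\cN|_{N+1}\ls\ve^2(\tau_+^{-1}\tau_-\Phi^2+\Phi\Psi)+\ve\tau_+^{-2}p_H.
\]
Since $\|\tau_-\Phi^2\|_{L^2_x}\ls\w t^{-1/2}$ and $\|\tau_+^{-2}\tau_-\Phi\|_{L^2_x}\ls\w t^{-7/4}$, we get $\|\cN\|_{H^{N+1}}\ls\ve^2\w t^{-3/2}$. By Duhamel's formula there is a free wave $u^\infty$ with
\[
\|\p(\tilde u-u^\infty)(t)\|_{H^{N+1}}\ls\int_t^\infty\|\cN(s)\|_{H^{N+1}}ds\ls\ve^2\w t^{-1/2}.
\]
Finally, \eqref{Bbd} gives $\|\p\cB\|_{H^{N+1}}\ls\ve^2\w t^{C\delta-1}$. This proves \eqref{scat}.\qed

\section{Proof of Theorem \ref{thm2}}

Only necessity remains to be shown. Assume the conclusion of Theorem \ref{thm1}. Let $\phi,\psi$ be free waves with Schwartz data, and let $u$ be the solution with the data of $\lambda\phi$, where $\lambda>0$ is small. Use \eqref{scat} at times $0$ and $t$, conservation of the linear energy, and the equation for $\p_t^2u$. We find $\|D(u-\lambda\phi)(t)\|_{L^2}\ls\lambda^2$, uniformly in $t$. Since $\int\p\phi\cdot\p\psi\,dxdy$ is constant,
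\begin{equation}\label{test}
\int_0^t\!\!\int F(Du)\cdot\p_t\psi\,dxdyds=\Big[\int\p u\cdot\p\psi\,dxdy\Big]_0^t=O(\lambda^2)\quad\text{uniformly in }t.
\end{equation}

\emph{The quadratic terms.} Divide \eqref{test} by $\lambda^2$ and let $\lambda\to0$ with $t$ fixed. Let $\tilde F_2$ be the symmetric bilinear form of $F_2$. By polarization and complexification,
\begin{equation}\label{test2}
\sup_t\Big|\int_0^t\!\!\int\tilde F_2(D\phi_1,D\phi_2)\cdot\overline{\p_t\phi_3}\,dxdyds\Big|<\infty
\end{equation}
for all complex free waves $\phi_1,\phi_2,\phi_3$ with Schwartz data.

Fix $k\in\Lambda^*\setminus\{0\}$ and positive integers $n_1,n_2$, and put $n_3=n_1+n_2$. The gradient $\omega$ of the phase $\varphi=k\cdot y+|k|\sqrt{t^2-r^2}$ is null and depends only on $\theta=x/t$. Let $a_1,a_2,a_3\in C_c^\infty(\{|\theta|<1\};\mathbb C^m)$. By stationary phase there are free waves $\phi_j$, supported on the mode $n_jk$, with
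\[
\p^\gamma\phi_j=t^{-1}e^{in_j\varphi}(in_j\omega)^\gamma a_j(x/t)+O(\tau_+^{-2}).
\]
The phases cancel in \eqref{test2}. So the integral over $x,y$ equals $c\,s^{-1}+O(s^{-2})$, where $c$ is a non-zero multiple of
\[
\int\tilde F_2\big((in_1\omega a_1,-n_1^2\omega\otimes\omega\,a_1),(in_2\omega a_2,-n_2^2\omega\otimes\omega\,a_2)\big)\cdot\overline{a_3}\;\omega_0\,d\theta.
\]
By \eqref{test2}, $c=0$. The $a_j$ are arbitrary, and the vectors $(ina,-n^2a)$, with $n\ge1$ and $a\in\mathbb C^m$, span $\mathbb C^{2m}$. Hence \eqref{N2} holds at each $\omega(\theta)$. As $k$ and $\theta$ vary, the real multiples of these covectors are dense in the light cone. This proves \eqref{N2}.

\emph{The cubic terms.} Now let $\omega=(1,-x/r,0)$. Let $U(q,\theta)$ and $V(q,\theta)$ be $\R^m$-valued functions whose Fourier transforms in $q$ belong to $C_c^\infty((\R\setminus\{0\})\times\mathbb S^1)$. By stationary phase there is a $y$-independent free wave $\phi$ such that, for $t\ge1$,
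\[
\p^\gamma\phi=t^{-1/2}\omega^\gamma\p_q^{|\gamma|}U(t-r,x/r)+O(t^{-3/2}\tau_-^{-10}),
\]
and likewise a free wave $\psi$ with profile $V$. By uniqueness, $u$ is independent of $y$. From \eqref{N2}, \eqref{null}, \eqref{gain} and \eqref{decay}, the terms $F-F_3$ contribute $O(t^{-3/2})$ to $\int F\cdot\p_t\psi\,dxdy$. Since $|Du|+\lambda|D\phi|\ls\lambda t^{-1/2}$, replacing $Du$ by $\lambda D\phi$ in $F_3$ costs $O(\lambda^4t^{-1})$. Thus
\[
\int F(Du)\cdot\p_t\psi\,dxdy=\big(c\lambda^3+O(\lambda^4)\big)t^{-1}+O(t^{-3/2}),
\]
where $c=|\T^d|\iint F_3(\omega U_q,\omega\otimes\omega\,U_{qq})\cdot V_q\,dqd\theta$. Taking $\lambda$ small, \eqref{test} forces $c=0$. As $V$ is arbitrary, the Schwartz function $F_3(\omega U_q,\omega\otimes\omega\,U_{qq})$ vanishes. The pair $(U_q,U_{qq})$ can be prescribed at any one point, so \eqref{N3} holds.\qed

\section{Proof of Theorem \ref{thm3}}

For $r<t$ write $t=\rho\cosh\chi$, $r=\rho\sinh\chi$ and $\sigma=\log\rho$. Then
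\[
\Box_{t,x}=\p_\rho^2+2\rho^{-1}\p_\rho-\rho^{-2}\Delta_{\mathbb H},\qquad\Delta_{\mathbb H}=L_1^2+L_2^2-\Omega^2.
\]
In the equations below only the coefficient of $\p_y^2$ in the principal part is perturbed. Hence the speed of propagation in $x$ is one, which gives $|d\chi|\le|d\sigma|$ along causal curves. Set $\sigma_1=1/\lambda-2$, $T_\lambda=e^{1/\lambda}$ and $t_*=e^{12}T_\lambda$. Constants are independent of $\lambda$.

\subsection{The approximate solution}

For $0\le s<1$ define $W(s,q)$ by $W=\sin(q+sW)$. It is odd and $2\pi$-periodic in $q$, and
\[
W_s=WW_q,\qquad W_q(s,0)=(1-s)^{-1},\qquad|W_s|+|W_q|\le2(1-s)^{-1}.
\]
Each higher derivative is bounded by a power of $(1-s)^{-1}$. Let $V$ be the primitive of $W$ in $q$ with mean zero.

Choose smooth cutoffs with values in $[0,1]$ as follows. Let $\vartheta(\chi)=1$ for $\chi\le10$ and $\vartheta(\chi)=0$ for $\chi\ge11$. Let $\zeta(\sigma)=0$ for $\sigma\le0$ and $\zeta(\sigma)=1$ for $\sigma\ge1$. Define
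\[
\ua=\zeta(\sigma)\rho^{-1}U,\qquad U=2\lambda\vartheta\,V(\lambda\vartheta\sigma,q),\qquad q=\rho+y,
\]
for $\sigma<1/\lambda$, and set $\varphi=1-\zeta(\sigma-\sigma_1)$. For $r\ge t$ put $\ua=0$ and $\varphi=1$. Since $2U_{\sigma q}=U_qU_{qq}$, the error $R=\p_y\ua\,\p_y^2\ua-\Box\ua$ satisfies
\[
R=-\rho^{-3}(U_{\sigma\sigma}-U_\sigma-\Delta_{\mathbb H}U)\qquad\text{for }\sigma\ge1.
\]

Let $\mathfrak m(t)=(1-\lambda\min\{\log^+t,1/\lambda-1\})^{-1}$. For $0\le t\le t_*$,
\begin{equation}\label{m}
\mathfrak m(t)\le1+\log^+t,\qquad\int_0^t\frac{\lambda\mathfrak m(s)}{\w s}\,ds\le\log\mathfrak m(t)+C.
\end{equation}
On the support of $\varphi\ua$ we have $t\approx\rho$, $r\le t$ and $(1-\lambda\vartheta\sigma)^{-1}\le\mathfrak m(t)$. Also $|Z^a\varphi|\ls1$ for $t\le t_*$. Therefore, for each $k$,
\begin{equation}\label{ap}
\begin{split}
&|Z^{\le1}(\varphi\p_y\ua)|\ls\lambda\mathfrak m\w t^{-1},\qquad|Z^{\le k}(\varphi\p_y\ua)|\ls\lambda\mathfrak m^{C_k}\w t^{-1},\\
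&\|Z^{\le k}(\varphi R)\|_{L^2}\ls\lambda\mathfrak m^{C_k}\w t^{-2}.
\end{split}
\end{equation}

\subsection{The backward problem}

We solve
\begin{equation}\label{z}
\Box z=\varphi\big\{(\p_y\ua+\p_yz)\p_y^2z+\p_y^2\ua\,\p_yz+R\big\},\qquad(z,\p_tz)|_{t=t_*}=0,
\end{equation}
backward in time. The source vanishes near $t=t_*$, and we extend $z$ by zero to later times. Where $\varphi=1$, the function $\ua+z$ solves \eqref{model}.

We need a one-sided version of Klainerman's Sobolev inequality without the scaling field (cf.\ \cite[Section 2]{Dong}):
\begin{equation}\label{KS}
|f(t,x,y)|\ls\w t^{-1/2}\sup_{s\ge t}\|Z^{\le4}f(s)\|_{L^2}.
\end{equation}
To prove it, boost $(t,x)$ in the direction of $x$ (any direction if $x=0$) with rapidity $\nu\in[0,1]$. The image $P_\nu$ has time at least $t$ and radius at least $\nu t$, and $|f(P_0)|\le|f(P_1)|+\int_0^1|Lf(P_\nu)|\,d\nu$. Now apply the last inequality in \eqref{basic} and Sobolev embedding in $y$.

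\begin{lemma}\label{lem:z}
Let $n\ge10$. For small $\lambda$, \eqref{z} has a smooth solution on $[0,t_*]$, compactly supported in $x$ and of mean zero in $y$, such that
\begin{equation}\label{ez}
e_n(t):=\sum_{|a|\le n}\|\p Z^az(t)\|_{L^2}\ls\lambda\w t^{-1}\log^{C_n}(e+t).
\end{equation}
If $n$ is large in terms of $N$, the data $(z,\p_tz)|_{t=0}$ satisfy $\ve\ls\lambda$.
\end{lemma}
\begin{proof}
The right side of \eqref{z} has mean zero in $y$, and $\varphi R$ has compact support. This gives the statements on the mean and the support. Assume that $e_n\le\lambda^{1/2}\w t^{-3/4}$ on $[t_0,t_*]$. By \eqref{KS}, $|\p Z^{\le n-4}z|\ls\lambda^{1/2}\w t^{-5/4}$ there. Note that $n/2+1\le n-4$.

Apply $Z^a$ to \eqref{z}, with $|a|\le k\le n$, and keep $\varphi(\p_y\ua+\p_yz)\p_y^2Z^az$ in the principal part. Consider the remaining terms which are linear in $z$. Those containing $\p Z^{a'}z$ with $|a'|=k$ have coefficients bounded by $|Z^{\le1}(\varphi\p_y\ua)|$. The others involve only $e_{k-1}$, where $e_{-1}=0$. The energy inequality and \eqref{ap} give, for some $\tilde e_k\approx e_k$,
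\[
-\frac d{dt}\tilde e_k\ls\Big(\frac{\lambda\mathfrak m}{\w t}+\frac{\lambda^{1/2}}{\w t^{5/4}}\Big)\tilde e_k+\frac{\lambda\mathfrak m^{C_k}}{\w t}e_{k-1}+\frac{\lambda\mathfrak m^{C_k}}{\w t^2}.
\]
By \eqref{m} and Gronwall's inequality,
\[
e_k(t)\ls\lambda\int_t^{t_*}\log^{C}(e+s)\big(\w s^{-1}e_{k-1}(s)+\w s^{-2}\big)\,ds.
\]
Induction on $k$ gives \eqref{ez} on $[t_0,t_*]$. For small $\lambda$ this improves the assumption, so we can take $t_0=0$.

It remains to show that $\|\w x^JZ^{\le k}z(0)\|_{L^2}\ls\lambda$ for $J\in\frac12\mathbb N_0$, when $n$ is large in terms of $J$ and $k$. For $J=0$ this follows from \eqref{ez} and Poincar\'e's inequality. Assume it for $J$ and let $f=Z^az$. At $t=0$ we have $x_i\p_t^2f=L_i\p_tf$. Near $t=0$ we have $\Box z=\p_yz\,\p_y^2z$, so \eqref{basic} gives $|\Box f|\ls\lambda\w x^{-1/2}|Z^{\le|a|+2}z|$. Hence $\|\w x^{J+1/2}\Delta_{x,y}f(0)\|_{L^2}\ls\lambda$. Since $f$ has mean zero in $y$, integration by parts and Poincar\'e's inequality give
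\[
\|\w x^{J+1/2}f\|_{L^2}\ls\|\w x^{J+1/2}\Delta_{x,y}f\|_{L^2}+\|\w x^{J-1/2}f\|_{L^2}\ls\lambda.
\]
This completes the induction.
\end{proof}

\subsection{Formation of a singularity}

By finite speed of propagation, $z=0$ for $\sigma\ge\sigma_1+1$. In $\{\chi<10\}$ the boosts $L_i$ annihilate $\varphi$, $\ua$ and $R$, so $L_iz$ solves a linear homogeneous equation there. Hence $L_iz=0$ in $\{\sigma>\sigma_1-1,\ \chi<8\}$. In this set $\ua+z$ depends only on $(\rho,y)$.

Let $\bar u(\rho,y)$ be the maximal smooth solution, for $e^{\sigma_1}\le\rho<\rho_*$, of
\[
\bar u_{\rho\rho}+2\rho^{-1}\bar u_\rho=c^2\bar u_{yy},\qquad c=(1+\bar u_y)^{1/2},
\]
with the Cauchy data of $\ua+z$ on $\{\sigma=\sigma_1,\ \chi<8\}$. By \eqref{KS} and \eqref{ez}, the first and second derivatives of $z$ at $\sigma=\sigma_1$, $x=0$ are $O(T_\lambda^{-5/4})$. Also $1-\lambda\sigma_1=2\lambda$. Therefore, at $\sigma=\sigma_1$ and as $\lambda\to0$,
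\begin{equation}\label{init}
|\bar u_\rho|+|\bar u_y|=o(1),\qquad\rho\bar u_{yy}|_{q=0}=1+o(1),\qquad\rho\bar u_{\rho y}|_{q=0}=1+o(1).
\end{equation}
The Riemann invariants $I_\pm=\bar u_\rho\pm\frac23(c^3-1)$ satisfy
\[
(\p_\rho\mp c\p_y)I_\pm=-\rho^{-1}(I_++I_-).
\]
Integrating along characteristics, we see that $I_\pm=o(1)$ and $c=1+o(1)$ as long as $\sigma\le\sigma_1+3$.

Put $\mathcal D=\p_\rho-c\p_y$ and $\Pi=\rho c^{1/2}\p_yI_+$. Differentiate the equation for $I_+$ in $y$, and use $c_y=\p_y(I_+-I_-)/(4c^2)$ and $\p_yI_-=2c\,\mathcal Dc$. This gives
\[
\rho\,\mathcal D\Big(\Pi+\frac45(c^{5/2}-1)\Big)=\frac{\Pi^2}{4c^{5/2}}.
\]
By \eqref{init}, $\Pi=2+o(1)$ at $\sigma=\sigma_1$, $q=0$. Along the characteristic from this point, the Riccati equation cannot be solved beyond $\sigma=\sigma_1+2+o(1)$. Thus $\rho_*<e^{\sigma_1+3}=e^{1+1/\lambda}$. The first derivatives of $\bar u$ remain small. By the continuation criterion for one-dimensional hyperbolic systems, its second derivatives are unbounded as $\rho\to\rho_*$.

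Suppose that \eqref{model} has a smooth solution $u$ for $0\le t\le e^{1+1/\lambda}$ with the data $(z,\p_tz)|_{t=0}$. These are also the data of $\ua+z$. The set $\{r\ge t\}\cup\{\sigma\le\sigma_1\}$ contains the past of each of its points, so local uniqueness gives $u=\ua+z$ there. Applying local uniqueness again, $u=\bar u$ in the part of the backward light cone of $(t,x)=(\rho_*,0)$ where $\sigma_1\le\sigma<\log\rho_*$; indeed $\chi\le3$ in that region. Then $\p^2u(t,0,\cdot)$ is unbounded as $t\to\rho_*$, a contradiction. Together with Lemma \ref{lem:z}, this proves Theorem \ref{thm3}.\qed

\begin{thebibliography}{99}
\bibitem{Al1} S. Alinhac, The null condition for quasilinear wave equations in two space dimensions I, Invent. Math. 145 (2001), 597--618.
\bibitem{Al2} S. Alinhac, The null condition for quasilinear wave equations in two space dimensions II, Amer. J. Math. 123 (2001), 1071--1101.
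\bibitem{Ch} D. Christodoulou, Global solutions of nonlinear hyperbolic equations for small initial data, Comm. Pure Appl. Math. 39 (1986), 267--282.
\bibitem{DFX} J.-M. Delort, D. Fang, R. Xue, Global existence of small solutions for quadratic quasilinear Klein--Gordon systems in two space dimensions, J. Funct. Anal. 211 (2004), 288--323.
\bibitem{Dong} S. Dong, Global solution to the wave and Klein--Gordon system under null condition in dimension two, J. Funct. Anal. 281 (2021); arXiv:2005.04767.
\bibitem{DMY} S. Dong, Y. Ma, X. Yuan, Asymptotic behavior of 2D wave--Klein--Gordon coupled system under null condition, arXiv:2202.08139.
\bibitem{Ge} V. Georgiev, Decay estimates for the Klein--Gordon equation, Comm. Partial Differential Equations 17 (1992), 1111--1139.
\bibitem{Ho} L. H\"ormander, Lectures on Nonlinear Hyperbolic Differential Equations, Springer, 1997.
\bibitem{HTY0} F. Hou, F. Tao, H. Yin, The partial null conditions and global smooth solutions of the nonlinear wave equations on $\R^d\times\T$ with $d=2,3$, arXiv:2302.10385.
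\bibitem{HTY1} F. Hou, F. Tao, H. Yin, Global existence and scattering of small data smooth solutions to a class of quasilinear wave systems on $\R^2\times\T$, arXiv:2405.03242.
\bibitem{HTY2} F. Hou, F. Tao, H. Yin, Global existence and scattering of small data smooth solutions to quasilinear wave systems on $\R^2\times\T$, II, arXiv:2412.07463.
\bibitem{HS} C. Huneau, A. Stingo, Global well-posedness for a system of quasilinear wave equations on a product space, Anal. PDE 17 (2024).
\bibitem{IS} M. Ifrim, A. Stingo, Almost global well-posedness for quasilinear strongly coupled wave-Klein--Gordon systems in two space dimensions, arXiv:1910.12673.
\bibitem{KOS} S. Katayama, T. Ozawa, H. Sunagawa, A note on the null condition for quadratic nonlinear Klein--Gordon systems in two space dimensions, Comm. Pure Appl. Math. 65 (2012), 1285--1302.
\bibitem{Kl86} S. Klainerman, The null condition and global existence to nonlinear wave equations, Lectures in Appl. Math. 23 (1986), 293--326.
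\bibitem{Kl93} S. Klainerman, Remark on the asymptotic behavior of the Klein--Gordon equation in $\R^{n+1}$, Comm. Pure Appl. Math. 46 (1993), 137--144.
\bibitem{Ko} R. Kosecki, The unit condition and global existence for a class of nonlinear Klein--Gordon equations, J. Differential Equations 100 (1992), 257--268.
\bibitem{Kubo} H. Kubo, Modification of the vector-field method related to quadratically perturbed wave equations in two space dimensions, Adv. Stud. Pure Math. 81 (2019), 139--172.
\bibitem{Lax} P. D. Lax, Development of singularities of solutions of nonlinear hyperbolic partial differential equations, J. Math. Phys. 5 (1964), 611--613.
\bibitem{Me} F. Merle, Construction of solutions with exactly $k$ blow-up points for the Schr\"odinger equation with critical nonlinearity, Comm. Math. Phys. 129 (1990), 223--240.
\bibitem{Zh} Q. Zhang, Global solutions to quasilinear wave-Klein--Gordon systems in two space dimensions, arXiv:2312.03287.
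\end{thebibliography}

\end{document}
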